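# The ∂̄-equation on product domains: Hölder estimates without loss, and uniform estimates without boundary regularity

Claude

*Autonomous unpublished manuscript*

**Abstract.** On a product of bounded Lipschitz planar domains we construct one homotopy operator for $\bar\partial$, in all bidegrees, that is bounded on $C^{k,\alpha}$ for every $k\ge0$ and $0\le\alpha\le1$. Strongly pseudoconvex factors and convex factors of finite type are also allowed. For smooth factors, the same estimates hold for the $L^2$-minimal solution with $(p,1)$-form data. We also prove sup-norm estimates in all bidegrees on products of arbitrary bounded open subsets of $\mathbb C$, with a constant depending only on the dimension and the diameter.

## 1. Introduction

Let $\Omega=D_1\times\dots\times D_n$. For $0<\alpha\le1$, $C^{k,\alpha}(\Omega)$ is the usual Hölder space, and we put $C^{k,0}(\Omega)=C^k(\overline\Omega)$. Norms of forms are taken coefficientwise, and $\bar\partial$ is understood in the sense of distributions.

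### Known results

Pan and Zhang [PZ] treated planar factors with $C^{k+1,\alpha}$ boundary, $0<\alpha\le1$. Using the operator of Nijenhuis and Woolf [NW], they solved $\bar\partial u=f$ for closed $(p,q)$-forms $f\in C^{k,\alpha}$, with $u\in C^{k,\alpha'}$ for every $\alpha'<\alpha$. They asked whether the loss can be removed, and observed that it does not occur in the top degree $q=n$. The best further results that I know are the following.

* **Hölder spaces.** For $q=1$, $0<\alpha<1$ and planar factors with $C^{k+1,\alpha}$ boundary, the loss was removed by Zhang [Z] for $n=2$ and in Loo's preprint [Lo] for all $n$. See also Loo and Tumanov [LT] for the polydisc. Estimates for derivatives of integer order on polydiscs go back to Landucci [La] and Bertrams [B].
* **Sobolev spaces.** For all $q$ and all the factors in Theorem A below, Yao and Zhang [YZ] constructed homotopy operators bounded on $W^{k,\rho}$, $1<\rho<\infty$. They note that their operators do not satisfy optimal Hölder estimates.
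* **Sup norms.** Henkin [H] and Sergeev and Henkin [SH] obtained uniform estimates on the bidisc and on pseudoconvex polyhedra. For bounded $(0,1)$-forms and planar factors, see Yuan [Yu] for $C^2$ boundaries (building on [DPZ]), Li [Li] for $C^{1,\alpha}$ boundaries, and Li, Long and Luo [LLL] for Lipschitz boundaries. The proof in [LLL] uses the integrability of negative powers of the boundary distance, which fails for general domains.

### New results

**Theorem A.** *Suppose that each $D_j$ is one of the following:*

*(a) a bounded Lipschitz domain in $\mathbb C$;*

*(b) a bounded strongly pseudoconvex domain with $C^2$ boundary;*

*(c) a smoothly bounded convex domain of finite type.*

*Then there is a bounded linear operator $\mathcal H$ on forms with coefficients in $L^\infty(\Omega)$, taking $(p,q)$-forms to $(p,q-1)$-forms, such that*

$$f=\bar\partial\mathcal Hf+\mathcal H\bar\partial f\qquad\text{whenever } q\ge1 \text{ and } f,\bar\partial f\in L^\infty(\Omega).\tag{1}$$

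*For every integer $k\ge0$, every $0\le\alpha\le1$ and every form $f\in C^{k,\alpha}(\Omega)$, we have $\mathcal Hf\in C^{k,\alpha}(\Omega)$ and*

$$\|\mathcal Hf\|_{C^{k,\alpha}(\Omega)}\le C(\Omega,k)\,\|f\|_{C^{k,\alpha}(\Omega)}.\tag{2}$$

**Theorem B.** *If in addition every $D_j$ has $C^\infty$ boundary, then $\mathcal H$ can be chosen so that $\mathcal Hf$ is the $L^2$-minimal solution of $\bar\partial u=f$ for every bounded closed $(p,1)$-form $f$. Hence that solution satisfies (2) and the sup-norm estimate.*

**Theorem C.** *Let $D_1,\dots,D_n$ be arbitrary bounded open subsets of $\mathbb C$. There is a linear operator $\mathcal H$ on bounded forms on $\Omega$ satisfying (1) and*

$$\|\mathcal Hf\|_{L^\infty(\Omega)}\le C_n\,\max_j(\operatorname{diam}D_j)\,\|f\|_{L^\infty(\Omega)},$$

*where $C_n$ depends only on $n$.*

Theorem A answers the question of Pan and Zhang in every degree, including the endpoint $\alpha=1$. It goes beyond [Z, Lo, LT] even for $q=1$: Lipschitz boundaries suffice for all $k$, the constant is uniform in $\alpha\in[0,1]$, and the factors may have higher dimension. No gain of regularity is possible in general (Remark 4). Theorem C removes every boundary hypothesis, and the restriction $q=1$, from the sup-norm theorem of [LLL].

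### Method

The formula of [NW, YZ] is $H_1+P_1H_2+P_1P_2H_3+\cdots$, where $H_j$ is a homotopy operator and $P_j$ is a holomorphic projection on $D_j$. The loss arises because $P_j$ is unbounded on $L^\infty$.

We instead approximate all factors at a common scale $r$ and telescope in $r$. Each term then contains one factor of norm $O(r^\sigma)$, while the others have norm $O(r^{-\varepsilon})$ for every $\varepsilon>0$. The series therefore converges absolutely. This is related in spirit to the kernel splittings used for $(0,1)$-forms in [H, DPZ, Li].

The proof of Theorem C also borrows Vitushkin's localization and coefficient matching [V], and the Garabedian–Havin duality for analytic capacity (see [G]). We prove what we need of both.

## 2. The product construction

Writing a $(p,q)$-form as $\sum_I f_I\wedge dz^I$ reduces all three theorems to $p=0$. From now on, forms have type $(0,q)$, and $q$ is called the degree. A *test form* on an open subset of $\mathbb C^d$ is a smooth compactly supported form of type $(d,*)$.

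For a bounded open set $U$, let $X^m(U)$ be the space of forms with coefficients in $W^{m,\infty}(U)$. We write $\|\cdot\|_m$ both for its norm and for the operator norm on it. Put

$$\operatorname{Dom}(U)=\{f\in X^0(U):\bar\partial f\in X^0(U)\},\qquad r_l=e^{-l^2}\quad(l=0,1,2,\dots).$$

**Definition 1.** An *approximate homotopy of order $m$* on a bounded open set $D$ is a sequence $(A_l,R_l)_{l\ge0}$ of weak\*-continuous linear operators on $X^0(D)$, of degrees $-1$ and $0$ respectively, such that $A_0=R_0=0$ and

$$R_lf=\bar\partial A_lf+A_l\bar\partial f\qquad(f\in\operatorname{Dom}(D)).\tag{3}$$

We further require that for some $\sigma>0$, all $l\ge1$ and all $0\le i\le m$:

* **(A1)** $\|A_l-A_{l-1}\|_i\le Cr_l^\sigma$.
* **(A2)** $\|R_l\|_i\le C_\varepsilon r_l^{-\varepsilon}$ for every $\varepsilon>0$.
* **(A3)** $\left|\int_D(f-R_lf)\wedge\phi\right|\le C_\phi r_l^\sigma\|f\|_0$ for every test form $\phi$ and every $f\in X^0(D)$ of positive degree.

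### Lifting operators to a product

Consider $D\times D'$ with coordinates $(z,w)$. A weak\*-continuous operator $A$ on $L^\infty(D)$ is the transpose of a bounded operator $A_*$ on $L^1(D)$. The latter acts with the same norm on $L^1(D\times D')=L^1(D';L^1(D))$. Let $\widetilde A$ be the transpose of this action.

An operator on forms is a matrix of scalar operators, and we lift it entrywise. If $f=\sum_Jf_J\wedge d\bar w^J$, where $f_J$ contains only the differentials $d\bar z$, we put

$$\widetilde Af=\sum_J(\widetilde Af_J)\wedge d\bar w^J.$$

For a test form $\psi$ on $D'$, let $f_\psi=\int_{D'}f\wedge\psi$ be the fibre integral, a form on $D$. Our sign convention is $(\xi(z)\wedge\eta(w))_\psi=\xi\int_{D'}\eta\wedge\psi$. This is defined for distributional $f$ as well, and the forms $f_\psi$ determine $f$. By construction,

$$(\widetilde Af)_\psi=A(f_\psi)\qquad(f\in X^0(D\times D')).\tag{4}$$

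If $f$ has degree $q$, integration by parts in $w$ gives

$$(\bar\partial f)_\psi=\bar\partial(f_\psi)-(-1)^qf_{\bar\partial\psi}.\tag{5}$$

**Lemma 2.**

*(i) $\|\widetilde A\|_m\le C\max_{i\le m}\|A\|_i$, where $C$ depends only on $m$ and the dimensions.*

*(ii) If $A$ has degree $-1$ and $R=\bar\partial A+A\bar\partial$ on $\operatorname{Dom}(D)$, then $\widetilde R=\bar\partial\widetilde A+\widetilde A\bar\partial$ on $\operatorname{Dom}(D\times D')$. Both lifts preserve $\operatorname{Dom}(D\times D')$, and $\widetilde R$ commutes with $\bar\partial$ there.*

*(iii) Lifts of degree-zero operators from different factors of a product commute.*

*Proof.* (i) It suffices to treat scalar operators. Let $f\in W^{m,\infty}(D\times D')$, $|\beta|+|\gamma|\le m$, $\phi\in C_c^\infty(D)$ and $\psi\in C_c^\infty(D')$. The function $g=\int\partial_w^\gamma f(\cdot,w)\psi(w)\,dV(w)$ satisfies $\|g\|_{|\beta|}\le\|f\|_m\|\psi\|_{L^1}$. By (4),

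$$|\langle\partial_z^\beta\partial_w^\gamma\widetilde Af,\phi\otimes\psi\rangle|=|\langle\partial^\beta Ag,\phi\rangle|\le\|A\|_{|\beta|}\|f\|_m\|\phi\|_{L^1}\|\psi\|_{L^1}.$$

Take $\phi$ and $\psi$ to be translates of mollifiers. The mollifications of $\partial_z^\beta\partial_w^\gamma\widetilde Af$ are then bounded by $\|A\|_{|\beta|}\|f\|_m$, and hence so is this distribution.

(ii) Let $f\in\operatorname{Dom}(D\times D')$ have degree $q$. By (5), $f_\psi\in\operatorname{Dom}(D)$. By (4) and (5),

$$(\bar\partial\widetilde Af)_\psi=\bar\partial A(f_\psi)+(-1)^qA(f_{\bar\partial\psi}),\qquad(\widetilde A\bar\partial f)_\psi=A\bar\partial(f_\psi)-(-1)^qA(f_{\bar\partial\psi}).$$

The sum is $R(f_\psi)=(\widetilde Rf)_\psi$, which proves the identity. In particular, $\bar\partial\widetilde Af$ is bounded. Applying the identity to both $f$ and $\bar\partial f$ gives $\bar\partial\widetilde Rf=\bar\partial\widetilde A\bar\partial f=\widetilde R\bar\partial f$.

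(iii) For operators of degree zero, reordering the factors introduces no signs. The operators on $L^1$ of which the lifts are transposes commute on tensor products, and these span a dense subspace. ∎

### The operator

Suppose that each $D_j$ carries an approximate homotopy $(A_{j,l},R_{j,l})_l$ of order $m$. Use the same symbols for the lifts to $\Omega$, and put

$$E_{j,l}=I-R_{j,l},\qquad E_l=E_{1,l}\cdots E_{n,l}.$$

Define

$$\mathcal H=\sum_{l=1}^\infty\sum_{j=1}^nE_{1,l}\cdots E_{j-1,l}\,(A_{j,l}-A_{j,l-1})\,E_{j+1,l-1}\cdots E_{n,l-1}.\tag{6}$$

**Proposition 3.** *The series (6) converges in operator norm on $X^i(\Omega)$ for $0\le i\le m$. Its norm is bounded in terms of $m$, the dimensions, and the exponents and constants in (A1) and (A2). For $f\in\operatorname{Dom}(\Omega)$,*

$$f-\bar\partial\mathcal Hf-\mathcal H\bar\partial f=\lim_{l\to\infty}E_lf\tag{7}$$

*in the sense of distributions. If $f$ has positive degree, this limit is zero.*

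*Proof.* Let $\sigma$ be the least of the exponents of the factors, and take $\varepsilon=\sigma/(2n)$ in (A2). By Lemma 2(i), the $(l,j)$ term of (6) has norm at most $Cr_l^{\sigma/2}$. This proves convergence and the bound.

Let $\mathcal H_{l,j}$ denote that term. By Lemma 2(ii), on $\operatorname{Dom}(\Omega)$ we have

$$\bar\partial\mathcal H_{l,j}+\mathcal H_{l,j}\bar\partial=E_{1,l}\cdots E_{j-1,l}\,(E_{j,l-1}-E_{j,l})\,E_{j+1,l-1}\cdots E_{n,l-1}.$$

Summing over $j$ gives $E_{l-1}-E_l$. Summing over $l$ and using $E_0=I$ gives (7).

Now let $f$ have degree $q\ge1$, and put $d_j=\dim_{\mathbb C}D_j$. It suffices to test the limit against forms $\Phi=\phi_1\wedge\dots\wedge\phi_n$, where $\phi_j$ is a test form of type $(d_j,d_j-q_j)$ on $D_j$ and $\sum q_j=q$. Choose $j$ with $q_j\ge1$, and let $\psi$ be the wedge product of the other $\phi_i$.

By Lemma 2(iii), $E_lf=E_{j,l}g_l$, where $g_l=\prod_{i\ne j}E_{i,l}f$ satisfies $\|g_l\|_0\le Cr_l^{-\sigma/2}\|f\|_0$. The form $(g_l)_\psi$ has degree $q_j\ge1$. Hence (4) and (A3) give

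$$\left|\int_\Omega E_lf\wedge\Phi\right|=\left|\int_{D_j}(I-R_{j,l})\big((g_l)_\psi\big)\wedge\phi_j\right|\le C_\Phi r_l^{\sigma/2}\|f\|_0\longrightarrow0.\qquad∎$$

**Remark 4 (sharpness).** The Stein–Kerzman example in [PZ] extends to all degrees $1\le q\le n-1$. On the polydisc take $f=g(z_1)\,d\bar z_2\wedge\dots\wedge d\bar z_{q+1}$ with $g$ holomorphic. Choose a test form $\psi$ of type $(n-1,n-1-q)$ in $z_2,\dots,z_n$ with $f_\psi=g$.

If $\bar\partial u=f$ with $u$ of degree $q-1$, then $u_\psi=0$ for degree reasons, and (5) gives $g=\pm u_{\bar\partial\psi}$. Thus $u$ cannot be more regular than $g$. For $0<\alpha\le1$, the choice $g=(1-z_1)^{k+\alpha+\sqrt{-1}}$ gives data in $C^{k,\alpha}$ with no solution in any higher Hölder class.

## 3. Hölder estimates

### Smoothing

Let $U\subset\mathbb C^d$ be a bounded Lipschitz domain or a product of such domains. There are finitely many $\chi_\nu\in C_c^\infty(\mathbb C^d)$ with $\sum\chi_\nu=1$ near $\overline U$, and nonnegative $\varphi_\nu\in C_c^\infty(\{|y|<1\})$ of integral one, such that

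$$x+ry\in U\qquad\text{for }x\in\overline U\cap\operatorname{supp}\chi_\nu,\quad y\in\operatorname{supp}\varphi_\nu,\quad0<r\le1.$$

For a Lipschitz domain, support $\varphi_\nu$ in a small ball inside the interior cone of a boundary chart. For a product, take products of these data.

Define, coefficientwise,

$$M_r^\nu f(x)=\int f(x+ry)\varphi_\nu(y)\,dV(y),\qquad S_rf=\sum_\nu\chi_\nu M_r^\nu f,\qquad\Gamma_rf=\sum_\nu\bar\partial\chi_\nu\wedge M_r^\nu f.$$

Near $\overline U\cap\operatorname{supp}\chi_\nu$, the form $M_r^\nu f$ is smooth and $M_r^\nu$ commutes with derivatives. Hence $S_rf\in C^\infty(\overline U)$ and

$$\bar\partial S_r=S_r\bar\partial+\Gamma_r.\tag{8}$$

For $f\in C^k(\overline U)$ put

$$\omega_k(f,r)=\max_{|\gamma|\le k}\ \sup_{x,y\in U,\ |x-y|\le r}|\partial^\gamma f(x)-\partial^\gamma f(y)|.$$

**Lemma 5.** *The following hold with constants independent of $f$ and of $0<r\le1$.*

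*(i) $\|S_rf-f\|_k+\|\Gamma_rf\|_k\le C\omega_k(f,r)$.*

*(ii) $\|S_rf\|_{k+1}\le C\big(\|f\|_k+r^{-1}\omega_k(f,r)\big)$.*

*(iii) $\|S_rf\|_k\le Cr^{-2d/\rho}\|f\|_{W^{k,\rho}}$ for $1\le\rho<\infty$.*

*(iv) $\left|\int(S_rf-f)\wedge\phi\right|\le C_\phi r\|f\|_0$ for $f\in X^0(U)$ and each test form $\phi$.*

*(v) $S_r$ and $\Gamma_r$ are uniformly bounded on $L^2(U)$, and $S_r\to I$, $\Gamma_r\to0$ strongly as $r\to0$.*

*Proof.* Since $\sum\chi_\nu=1$ and $\sum\bar\partial\chi_\nu=0$ on $U$,

$$S_rf-f=\sum_\nu\chi_\nu(M_r^\nu f-f),\qquad\Gamma_rf=\sum_\nu\bar\partial\chi_\nu\wedge(M_r^\nu f-f).$$

Leibniz's rule gives (i). Continuity of translations in $L^2$, applied to the zero extension of $f$, gives (v). Moving the translation from $f$ onto $\chi_\nu\phi$ gives (iv). Leibniz's rule and Hölder's inequality give (iii).

In (ii), the only terms not bounded by $C\|f\|_k$ are $\chi_\nu\partial_iM_r^\nu g$, where $g$ is a derivative of $f$ of order $k$. For these, use

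$$\partial_iM_r^\nu g(x)=-r^{-1}\int\big(g(x+ry)-g(x)\big)\,\partial_i\varphi_\nu(y)\,dV(y).\qquad∎$$

### The input from each factor

Let $L^\rho_s(D)$ be the space of restrictions to $D$ of the Bessel potential space of order $s$. On a bounded Lipschitz domain and for $1<\rho<\infty$, these spaces form a complex interpolation scale in $s$, and $L^\rho_m=W^{m,\rho}$ for integers $m\ge0$.

Call a bounded Lipschitz domain $D\subset\mathbb C^d$ *admissible* if it has the following two properties.

* **(H)** There are $\delta\in(0,1]$ and an operator $H$ of degree $-1$ on $L^2$ forms, bounded from $W^{m,\rho}$ to $L^\rho_{m+\delta}$ for all $m\ge0$ and $2\le\rho<\infty$, such that $f=\bar\partial Hf+H\bar\partial f$ for all $f\in C^\infty(\overline D)$ of positive degree.
* **(P)** There is a linear projection $P$ of $L^2(D)$ onto its subspace of holomorphic functions, bounded on $W^{m,\rho}$ for all $m\ge0$ and $2\le\rho<\infty$.

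The domains in Theorem A are admissible by the following known results.

*Case (a).* Rychkov [R, Theorem 4.1] constructed one extension operator $\mathcal E$ that is bounded from $L^\rho_s(D)$ to $L^\rho_s(\mathbb C)$ for all $s\in\mathbb R$ and $1<\rho<\infty$. Multiply it by a cutoff equal to one near $\overline D$, and set

$$H(f\,d\bar z)=\Big(\frac1{\pi z}*\mathcal Ef\Big)\Big|_D,\qquad P=I-H\bar\partial.$$

Then $\bar\partial H=I$, and $H$ maps $L^\rho_s(D)$ boundedly to $L^\rho_{s+1}(D)$ for all real $s$, by ellipticity of $\partial/\partial\bar z$. This gives (H). Taking $s=m-1$ gives (P). Compare [YZ].

*Cases (b) and (c).* Yao constructed homotopy operators bounded from $L^\rho_s$ to $L^\rho_{s+\delta}$ for all $s\in\mathbb R$ and $1<\rho<\infty$. One can take $\delta=1/2$ in case (b) [Y2], and $\delta$ equal to the reciprocal of the type in case (c) [Y1]. This gives (H).

Theorem 1 of [YZ], applied with a single factor, gives a homotopy operator $H'$ for which $P=I-H'\bar\partial$, acting on functions, is bounded on every $W^{m,\rho}$, $1<\rho<\infty$. The homotopy formula shows that $P$ projects onto the holomorphic functions. This gives (P). We need no relation between $H$ and $H'$.

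**Lemma 6.** *An admissible domain carries a sequence $(A_l,R_l)$ that is an approximate homotopy of every order. On functions, $R_l=S_{r_l}(I-P)$ for $l\ge1$.*

*Proof.* By (8) and Lemma 5(v), if $f,\bar\partial f\in L^2$, then $S_rf\to f$ and $\bar\partial S_rf\to\bar\partial f$ in $L^2$. So the formula in (H) holds for all such $f$ of positive degree.

In particular, if $u\in\operatorname{Dom}(D)$ is a function, then $u-H\bar\partial u$ is holomorphic. Therefore $(I-P)H\bar\partial u=(I-P)u$.

Replace $H$ on forms of degree one by $(I-P)H$. This preserves (H), because $\bar\partial P=0$ and $P$ is bounded on $L^\rho_{m+\delta}$ by interpolation. Set $P=0$ in positive degrees. We now have

$$\bar\partial H+H\bar\partial=I-P\qquad\text{on all of }\operatorname{Dom}(D).$$

Put $A_0=R_0=0$, and for $l\ge1$ define

$$A_l=S_{r_l}H,\qquad R_l=S_{r_l}(I-P)+\Gamma_{r_l}H.$$

Identity (3) follows from (8).

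By (H) and the Sobolev embedding with $\rho>4d/\delta$, the operator $H$ maps $X^m$ boundedly into $C^{m,\delta/2}$. Lemma 5(i) then gives

$$\|A_l-H\|_m+\|\Gamma_{r_l}H\|_m\le C_mr_l^{\delta/2}.\tag{9}$$

Since $r_{l-1}\le e\,r_l^{1/2}$, (A1) holds with $\sigma=\delta/4$.

By Lemma 5(iii) and (P), $\|S_{r_l}(I-P)\|_m\le C_{m,\rho}\,r_l^{-2d/\rho}$ for every $2\le\rho<\infty$. Together with (9), this gives (A2).

In positive degrees, $f-R_lf=(f-S_{r_l}f)-\Gamma_{r_l}Hf$. So (A3) follows from Lemma 5(iv) and (9).

Finally, $A_l$ and $R_l$ are bounded on both $L^2$ and $L^\infty$. By duality, their $L^2$ transposes are bounded in the $L^1$ norm and so extend to $L^1$. Hence $A_l$ and $R_l$ are weak\*-continuous. ∎

### Proof of Theorem A

Lemma 6 and Proposition 3 give one operator $\mathcal H$ that satisfies (1) and is bounded on every $X^m(\Omega)$.

Any two points $x,y\in\Omega$ are joined by a path in $\Omega$ of length at most $C|x-y|$, since this holds in each factor. Hence $X^{k+1}(\Omega)=C^{k,1}(\Omega)$, with equivalent norms.

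Let $f\in C^k(\overline\Omega)$ and $0<t\le1$. Using the smoothing operator of $U=\Omega$, write

$$\mathcal Hf=\mathcal H(f-S_tf)+\mathcal HS_tf.$$

The second term lies in $C^{k,1}$, and the first tends to zero in $X^k$ as $t\to0$. Thus $\mathcal Hf\in C^k(\overline\Omega)$. By Lemma 5(i) and (ii),

$$\omega_k(\mathcal Hf,t)\le C\|f-S_tf\|_k+Ct\|S_tf\|_{k+1}\le C\big(\omega_k(f,t)+t\|f\|_k\big),\tag{10}$$

where $C=C(\Omega,k)$.

The $C^{k,\alpha}$ norm is equivalent to $\|f\|_k+\sup_{0<t\le1}t^{-\alpha}\omega_k(f,t)$, uniformly in $0\le\alpha\le1$. So (10) and boundedness on $X^k$ imply (2). ∎

Estimate (10) shows more generally that $\mathcal H$ preserves every concave modulus of continuity of the $k$-th derivatives.

### Proof of Theorem B

For smooth factors, the Bergman projection $P_j$ of $D_j$ is bounded on $W^{m,\rho}$ for all $m\ge0$ and $1<\rho<\infty$. This is due to Phong and Stein [PS] in case (b), and to McNeal and Stein [MS] in case (c). In case (a), it follows from the classical formula $P_j=I-4\partial_zG\partial_{\bar z}$, where $G:W^{m-1,\rho}\to W^{m+1,\rho}$ inverts the Dirichlet Laplacian. We use these projections in Lemma 6.

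Let $f$ be a bounded closed $(0,1)$-form, and put $u=\mathcal Hf$. Then $\bar\partial u=f$, so $u-\mathcal H\bar\partial u=0$. Since $\mathcal H$ vanishes on functions, (7) shows that $E_lu\to0$ in distributions.

On functions, $E_l$ is the tensor product of the operators $I-S_{r_l}(I-P_j)$. By Lemma 5(v), these are uniformly bounded on $L^2(D_j)$ and converge strongly to $P_j$. Therefore $E_lu\to(P_1\otimes\dots\otimes P_n)u$ in $L^2(\Omega)$.

The operator $P_1\otimes\dots\otimes P_n$ is the Bergman projection of $\Omega$. So $u$ is orthogonal to the holomorphic $L^2$ functions, and it is the minimal solution. ∎

## 4. Arbitrary planar factors

In this section $D$ is any open subset of the unit disc, and **all constants $C$ are absolute**. We identify $(0,1)$-forms with their coefficients, write $\bar\partial=\partial/\partial\bar z$, and extend functions on $D$ by zero. Let $T$ be convolution with $1/(\pi z)$, and let $\|\cdot\|$ denote the norm or operator norm on $L^\infty(D)$.

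We first work at a single scale.

**Lemma 7.** *For $0<r\le1/e$ there are weak\*-continuous operators $Q,B,V,W$ on $L^\infty(D)$ such that, on $D$,*

$$\bar\partial B=I-Q,\qquad\bar\partial V=W,\qquad Q\bar\partial u=Wu\quad\text{whenever }u,\bar\partial u\in L^\infty(D),\tag{11}$$

*and*

$$\|Q\|\le C,\qquad\|B\|\le Cr\log\frac1r,\qquad\|V\|\le C\log\frac1r,\qquad\|W\|\le\frac Cr.\tag{12}$$

*Proof.* Fix a radial nonnegative $\varphi\in C_c^\infty(\{|z|<1\})$ of integral one, and put $\varphi_r=r^{-2}\varphi(\cdot/r)$. Then $|T\varphi_r|\le C/r$, and $T\varphi_r=1/(\pi z)$ for $|z|\ge r$ by the mean value property. Hence $k_r=1/(\pi z)-T\varphi_r$ satisfies $\|k_r\|_{L^1}\le Cr$ and $\bar\partial(k_r*f)=f-\varphi_r*f$.

Let $\Lambda$ be the set of points $a$ of the square lattice of mesh $r$ with $|a|\le2$. Put

$$\Delta_a=\{|z-a|\le r\},\qquad F_a=\Delta_a\setminus D.$$

Choose smooth functions $0\le\phi_a\le1$ supported in $\Delta_a$, with $|\nabla\phi_a|\le C/r$ and $\sum_{a\in\Lambda}\phi_a=1$ on $D$.

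*Step 1: a cutoff and a dual holomorphic function.* Define

$$c_a=\inf\{\|\bar\partial\eta\|_{L^1(\mathbb C)}:\eta\in C_c^\infty(\mathbb C),\ \eta=1\text{ near }F_a\},\qquad\kappa_a=c_a+r^2.$$

Let $\eta^0$ be a standard cutoff, radial about $a$, equal to one for $|z-a|\le2r$ and to zero for $|z-a|\ge3r$. It shows that $\kappa_a\le Cr$.

Choose $\eta_a$ as in the infimum with $\|\bar\partial\eta_a\|_{L^1}\le\kappa_a$. Since $\eta_a=T\bar\partial\eta_a$, Fubini's theorem gives $\|\eta_a\|_{L^1(\Delta_a)}\le2r\kappa_a$. Thus $\theta_a=\phi_a\eta_a$ is supported in $\Delta_a$ and satisfies

$$\|\theta_a\|_{L^1}\le Cr\kappa_a,\qquad\|\bar\partial\theta_a\|_{L^1}\le C\kappa_a,\qquad\phi_a-\theta_a\in C_c^\infty(D).\tag{13}$$

The number $c_a$ is the $L^1$ distance from $\bar\partial\eta^0$ to the subspace $\bar\partial C_c^\infty(\mathbb C\setminus F_a)$. By the Hahn–Banach theorem, there is $g\in L^\infty(\mathbb C)$ with $|g|\le1$ that annihilates this subspace and satisfies $\int g\,\bar\partial\eta^0=c_a$. By Weyl's lemma, $g$ is holomorphic off $F_a$, and in particular on $D$.

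For $|z-a|>r$ we have $g=\sum_{s\ge0}b_s(z-a)^{-s}$ with $|b_s|\le r^s$. Integration in polar coordinates gives $\int g\,\bar\partial\eta^0=-\pi b_1$, so $b_1=-c_a/\pi$.

Put $G_a=b_0-g$. This function is holomorphic on $D$ and satisfies

$$|G_a|\le2,\qquad\left|G_a(z)-\frac{\kappa_a}{\pi(z-a)}\right|\le\frac{Cr^2}{|z-a|^2}\quad(z\in D,\ |z-a|\ge2r).\tag{14}$$

Here replacing $c_a$ by $\kappa_a$ is harmless, because $|z-a|\le3$ on $D$.

*Step 2: matching the coefficient of $1/(z-a)$.* For $\mu\in L^1$ supported in $\Delta_a$, set

$$K_a\mu=(T\varphi_r)*\mu-\frac{\int\mu}{\kappa_a}\,G_a.$$

Then $\bar\partial K_a\mu=\varphi_r*\mu$ on $D$. We claim that

$$|K_a\mu(z)|\le C\,\frac{\|\mu\|_{L^1}}{\kappa_a}\,\frac{r^2}{(r+|z-a|)^2}\qquad(z\in D).\tag{15}$$

For $|z-a|\le2r$, this follows from $|G_a|\le2$ and $|T\varphi_r|\le C/r\le C/\kappa_a$. For $|z-a|\ge2r$, we have

$$\left|\big((T\varphi_r)*\mu\big)(z)-\frac{\int\mu}{\pi(z-a)}\right|\le\frac{Cr\|\mu\|_{L^1}}{|z-a|^2}.$$

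Combining this with (14) and $\kappa_a\le Cr$ proves (15).

Now suppose that each $\mu_a$ is supported in $\Delta_a$ and $\|\mu_a\|_{L^1}\le M\kappa_a$. Then

$$\Big\|\sum_aK_a\mu_a\Big\|\le CM\log\frac1r,\qquad\Big\|\sum_a\varphi_r*\mu_a\Big\|\le\frac{CM}r,\qquad\Big\|\sum_a\bar\partial\varphi_r*\mu_a\Big\|\le\frac{CM}{r^2}.\tag{16}$$

The first bound follows by summing (15) over $\Lambda$. The other two follow from $\kappa_a\le Cr$ and the bounded overlap of the discs $\{|z-a|\le2r\}$.

*Step 3: the operators.* Let $\chi=\sum_a(\phi_a-\theta_a)$. By (13), $\chi\in C_c^\infty(D)$, and $\chi=1-\sum_a\theta_a$ on $D$. Define the following, each restricted to $D$:

$$\begin{aligned}
Qf&=\varphi_r*(\chi f)=\varphi_r*f-\sum_a\varphi_r*(\theta_af),\\
Bf&=k_r*f+\sum_aK_a(\theta_af),\\
Vu&=Qu+\sum_aK_a(u\,\bar\partial\theta_a),\\
Wu&=\bar\partial\varphi_r*u-\sum_a\bar\partial\varphi_r*(\theta_au)+\sum_a\varphi_r*(u\,\bar\partial\theta_a).
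\end{aligned}$$

These are integral operators whose kernels $k(z,\zeta)$ satisfy $\sup_{z\in D}\|k(z,\cdot)\|_{L^1(D)}<\infty$. They are therefore weak\*-continuous.

By (13), the bounds (16) apply to $\mu_a=\theta_af$ with $M=Cr\|f\|$, and to $\mu_a=u\,\bar\partial\theta_a$ with $M=C\|u\|$. This proves (12).

The first two identities in (11) follow by differentiation. For the third, let $u,\bar\partial u\in L^\infty(D)$. Since $\chi$ has compact support in $D$,

$$\chi\,\bar\partial u=\bar\partial(\chi u)-u\,\bar\partial\chi=\bar\partial(\chi u)+\sum_au\,\bar\partial\theta_a$$

as distributions on all of $\mathbb C$. Convolving with $\varphi_r$ gives $Q\bar\partial u=Wu$. ∎

We now combine the scales. The choice $r_l=e^{-l^2}$ makes both the accumulated logarithms and the ratios $r_{l-1}/r_l$ grow more slowly than every positive power of $1/r_l$.

**Lemma 8.** *The set $D$ carries an approximate homotopy of order $0$ with $\sigma=1/2$. The constants in (A1) and (A2) are independent of $D$.*

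*Proof.* For $l\ge1$, let $Q_l,B_l,V_l,W_l$ be given by Lemma 7 with $r=r_l$. Put $Q_0=0$ and $B_0f=(Tf)|_D$, so that $\bar\partial B_0=I-Q_0$ and $\|B_0\|\le C$. Starting from $A_0=Y_0=0$, define weak\*-continuous operators by

$$A_l=(A_{l-1}+B_{l-1})Q_l,\qquad Y_l=Y_{l-1}V_l+B_{l-1}W_l.$$

We claim that

$$\bar\partial A_l=Q_l,\qquad A_l\bar\partial u=Y_lu\quad\text{whenever }u,\bar\partial u\in L^\infty(D).\tag{17}$$

Both identities hold for $l=0$. Assume them for $l-1$. Then $\bar\partial(A_{l-1}+B_{l-1})=I$, which gives the first. Since $V_lu$ and $\bar\partial V_lu=W_lu$ are bounded, (11) and the induction hypothesis give

$$A_l\bar\partial u=A_{l-1}\bar\partial V_lu+B_{l-1}W_lu=Y_{l-1}V_lu+B_{l-1}W_lu=Y_lu.$$

This proves (17).

Regard $A_l$ as a map from $(0,1)$-forms to functions. Let $R_l$ be $Y_l$ on functions and $Q_l$ on $(0,1)$-forms. Then (17) is exactly (3).

We have $\log(1/r_l)=l^2$ and $r_{l-1}/r_l\le e^{2l}$. Hence (12) gives

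$$\|Y_l\|\le Cl^2\big(\|Y_{l-1}\|+e^{2l}\big).$$

By induction, $\|Y_l\|\le C_1^l(l!)^2$ for an absolute constant $C_1$. This is at most $C_\varepsilon e^{\varepsilon l^2}$ for every $\varepsilon>0$. Together with $\|Q_l\|\le C$, it proves (A2).

Next, apply (17) with index $l-1$ to $u=B_lf$. This gives $A_{l-1}(I-Q_l)=Y_{l-1}B_l$, so

$$A_l-A_{l-1}=B_{l-1}Q_l-Y_{l-1}B_l.$$

Therefore

$$\|A_l-A_{l-1}\|\le Cl^2\big(e^{2l}+\|Y_{l-1}\|\big)\,r_l\le Cr_l^{1/2},$$

which is (A1).

Finally, for $\phi\in C_c^\infty(D)$,

$$\left|\int(f-Q_lf)\,\phi\right|=\left|\int(B_lf)\,\bar\partial\phi\right|\le Cl^2r_l\|f\|\,\|\bar\partial\phi\|_{L^1},$$

which gives (A3). ∎

**Proof of Theorem C.** Translate so that $0\in D_j$ for every $j$, and dilate by the reciprocal of $\max_j\operatorname{diam}D_j$. Every factor then lies in the unit disc. Lemma 8 and Proposition 3 give an operator satisfying (1) whose $L^\infty$ norm is bounded in terms of $n$ alone. Undoing the dilation multiplies this bound by $\max_j\operatorname{diam}D_j$. ∎

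Theorem C concerns the sup norm only. I do not know whether Hölder estimates without loss hold for arbitrary planar factors.

## References

[B] J. Bertrams, *Randregularität von Lösungen der ∂̄-Gleichung auf dem Polyzylinder und zweidimensionalen analytischen Polyedern*, Bonner Math. Schriften 176 (1986).

[DPZ] R. X. Dong, Y. Pan, Y. Zhang, *Uniform estimates for the canonical solution to the ∂̄-equation on product domains*, arXiv:2006.14484.

[G] J. Garnett, *Analytic Capacity and Measure*, Lecture Notes in Math. 297, Springer, 1972.

[H] G. M. Henkin, *A uniform estimate for the solution of the ∂̄-problem in a Weil region*, Uspekhi Mat. Nauk 26 (1971), 211–212.

[La] M. Landucci, *Uniform bounds on derivatives for the ∂̄-problem in the polydisk*, Proc. Sympos. Pure Math. 30, Part 1 (1977).

[Li] S.-Y. Li, *Solving the Kerzman's problem on the sup-norm estimate for ∂̄ on product domains*, arXiv:2211.01507 and arXiv:2307.04951.

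[LLL] S.-Y. Li, S. Long, J. Luo, *∂̄-estimates on the product of bounded Lipschitz domain*, arXiv:2409.00293.

[Lo] Y. J. Loo, *Optimal Hölder regularity of solution operator to the ∂̄-equation on product domains*, arXiv:2204.07690.

[LT] Y. J. Loo, A. Tumanov, *Hölder regularity of the ∂̄-equation on the polydisc*, arXiv:2301.04484.

[MS] J. D. McNeal, E. M. Stein, *Mapping properties of the Bergman projection on convex domains of finite type*, Duke Math. J. 73 (1994), 177–199.

[NW] A. Nijenhuis, W. B. Woolf, *Some integration problems in almost-complex and complex manifolds*, Ann. of Math. 77 (1963), 424–489.

[PS] D. H. Phong, E. M. Stein, *Estimates for the Bergman and Szegö projections on strongly pseudo-convex domains*, Duke Math. J. 44 (1977), 695–704.

[PZ] Y. Pan, Y. Zhang, *Hölder estimates for the ∂̄ problem for (p,q) forms on product domains*, Internat. J. Math. 32 (2021), 2150014; arXiv:2001.03774.

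[R] V. S. Rychkov, *On restrictions and extensions of the Besov and Triebel–Lizorkin spaces with respect to Lipschitz domains*, J. London Math. Soc. 60 (1999), 237–257.

[SH] A. G. Sergeev, G. M. Henkin, *Uniform estimates for solutions of the ∂̄-equation in pseudoconvex polyhedra*, Math. USSR-Sb. 40 (1981), 469–507.

[V] A. G. Vitushkin, *The analytic capacity of sets in problems of approximation theory*, Russian Math. Surveys 22 (1967), no. 6, 139–200.

[Y1] L. Yao, *Sobolev and Hölder estimates for homotopy operators of the ∂̄-equation on convex domains of finite multitype*, arXiv:2210.15830.

[Y2] L. Yao, *A universal ∂̄ solution operator on nonsmooth strongly pseudoconvex domains*, arXiv:2412.20312.

[YZ] L. Yao, Y. Zhang, *On ∂̄ homotopy formulae for product domains: Nijenhuis–Woolf's formulae and optimal Sobolev estimates*, arXiv:2502.00925.

[Yu] Y. Yuan, *Uniform estimates of the Cauchy–Riemann equation on product domains*, arXiv:2207.02592.

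[Z] Y. Zhang, *Optimal Hölder regularity for the ∂̄ problem on product domains in ℂ²*, arXiv:2103.04517.
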